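\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bC{{\mathbf C}}\def\bL{{\mathbf L}}\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}\def\bZ{{\mathbf Z}}\def\one{{\mathbf 1}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cQ{{\mathcal Q}}\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\h{{\mathfrak h}}\def\kk{{\mathfrak k}}\def\q{{\mathfrak q}}
\def\tr{{}^t\!}
\def\hm{{\mathrm{hom}}}\def\prim{{\mathrm{prim}}}\def\van{{\mathrm{van}}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Flag}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
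\DeclareMathOperator{\pr}{pr}
\def\bw#1{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title{Integral Chow motives of Debarre--Voisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trivector $\sigma$ on a $10$-dimensional complex vector space determines subvarieties $X_k^\sigma\subset\Gr(k,10)$ for $1\le k\le6$, among them the Peskine sixfold $X_1^\sigma$ and the Debarre--Voisin fourfold $X_6^\sigma$. Benedetti and Song found a common integral Hodge structure in $X_1^\sigma$, $X_3^\sigma$ and $X_6^\sigma$. We show that it comes from a Chow motive with integer coefficients, and we decompose the integral motives of $X_1^\sigma,\dots,X_5^\sigma$ into twists of this motive and Tate motives. We express the motive of $X_6^\sigma$ through its symmetric square after inverting only~$2$, and we identify the obstruction at~$2$. As applications, we describe the integral Chow groups of $X_1^\sigma,\dots,X_5^\sigma$, and we prove the integral Hodge conjecture for all five and for every Debarre--Voisin fourfold without real multiplication.
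\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between a Fano variety of K3 type and a hyperk\"ahler variety is usually first seen in cohomology. One then wants to know whether it holds for algebraic cycles, and with which denominators. The denominators matter, because the cycle-theoretic invariants used in rationality problems are torsion. The model is the pair formed by a cubic fourfold and its variety of lines. There, the Hodge isometry of \cite{BD} has been refined to relations between classes of varieties \cite{GS}, between motives \cite{FLV}, and between integral Chow groups \cite{Voi17,Sh19}.

In this paper we carry out such a refinement for the varieties of Debarre and Voisin \cite{DV}. Fix a complex vector space $V_{10}$ of dimension $10$ and $\sigma\in\bw3V_{10}^\vee$. We consider the following subschemes $X_k^\sigma\subset\Gr(k,V_{10})$.
\begin{itemize}
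\item The Peskine variety $X_1^\sigma$, where $\sigma(V_1,-,-)$ has rank at most $6$.
\item The congruence of lines $X_2^\sigma$, where $\sigma(V_2,V_2,-)=0$.
\item For $3\le k\le6$, the locus $X_k^\sigma$ where $\sigma|_{V_k}=0$.
\end{itemize}
We always assume that the hyperplane section $X_3^\sigma$ is smooth. Then $X_6^\sigma$ is a hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type. For the other loci, ``smooth'' will mean smooth of the expected dimension; this holds for general $\sigma$.

Benedetti and Song \cite[Theorem 1.1]{BS} proved that incidence correspondences give Hodge isometries
\begin{equation}\label{eq:BS}
H^{20}(X_3^\sigma,\bZ)_\van\simeq\big(H^2(X_6^\sigma,\bZ)_\prim,-\q\big)\simeq H^6(X_1^\sigma,\bZ)_\van,
\end{equation}
where $\q$ is the Beauville--Bogomolov--Fujiki form. They deduced the integral Hodge conjecture for $X_1^\sigma$ and $X_3^\sigma$, and suggested the study of $X_4^\sigma$ and $X_5^\sigma$.
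\medskip

\noindent{\bf Chow motives.} Our main result lifts \eqref{eq:BS} to rational equivalence and covers all six varieties. We write $\bL$ for the Lefschetz motive and $[n]=1+\bL+\dots+\bL^{n-1}$.

\begin{theorem}[see Theorems \ref{thm:fano}, \ref{thm:hilb} and \ref{thm:sym}]\label{thm:A}
The integral Chow motive $\h(X_3^\sigma)$ has a direct summand $\bL^9\kk$ with the following properties. The morphism $\varphi\colon\kk\to\h(X_6^\sigma)$ given by incidence identifies $H^*(\kk,\bZ)$ with $H^2(X_6^\sigma,\bZ)$, and:
\begin{enumerate}
\item If $k\le5$ and $X_k^\sigma$ is smooth, then $\h(X_k^\sigma)\simeq(P_k\otimes\kk)\oplus Q_k$ over $\bZ$, where $P_k$ and $Q_k$ are the Tate motives of Table \ref{table}. In particular,
\[
\h(X_1^\sigma)\simeq\h(\bP^6)\oplus\bL\kk\oplus\bL^2\kk\oplus\bL^3\kk .
\]
\item Over $\bZ$, we have $\h\big((X_3^\sigma)^{[2]}\big)\oplus N\simeq\bL^{18}\h(X_6^\sigma)\oplus N'$, where $N$ and $N'$ are sums of twists of $\kk$ and $\one$.
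\item Over $\bZ[\frac12]$, the morphism $\varphi$ extends to an isomorphism
\[
\one\oplus\kk\oplus\Sym^2\kk\oplus\bL^2\kk\oplus\bL^4\simeq\h(X_6^\sigma).
\]
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
$k$&$\dim X_k^\sigma$&$P_k$&coefficients of $1,\bL,\bL^2,\dots$ in $Q_k$\\
\hline
1&6&$\bL\,[3]$&$1,1,1,1,\dots$\\
2&8&$\bL^2[3]$&$1,1,2,1,2,\dots$\\
3&20&$\bL^9$&$1,1,2,3,4,5,7,8,9,10,9,\dots$\\
4&20&$\bL^6[7]$&$1,1,2,3,5,6,9,9,12,12,13,\dots$\\
5&15&$(\bL^3+\bL^5)[6]$&$1,1,2,3,4,6,6,7,\dots$\\
\hline
\end{tabular}
\medskip
\caption{Each $Q_k$ is palindromic of degree $\dim X_k^\sigma$.}\label{table}
\end{table}

\noindent{\bf Chow groups and the Hodge conjecture.} We say that $X_6^\sigma$ has \emph{no real multiplication} if all self-adjoint Hodge endomorphisms of its rational transcendental lattice are scalars. This fails only on a countable union of subvarieties of dimension at most $9$ in the $20$-dimensional period space.

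\begin{theorem}[see Theorems \ref{thm:chow} and \ref{thm:IHC}]\label{thm:B}\leavevmode
\begin{enumerate}
\item Suppose that $X_1^\sigma$ and $X_k^\sigma$ are smooth, with $k\le5$. Then $\CH^*(X_k^\sigma)$ is torsion-free. Its homologically trivial part is a sum of copies of $\CH_9(X_3^\sigma)_\hm$, which is a direct summand of $\CH_0(X_6^\sigma)$.
\item The integral Hodge conjecture holds in all degrees for every smooth $X_k^\sigma$ with $k\le5$, and for every $X_6^\sigma$ with no real multiplication.
\end{enumerate}
\end{theorem}

\noindent{\bf The prime $2$.} One would like $\varphi$ to split over $\bZ$. The next result says what this requires. As in \cite{BS}, $\cD_d$ is the Heegner divisor of discriminant $d$.

\begin{theorem}[see Section \ref{sec:two}]\label{thm:C}\leavevmode
\begin{enumerate}
\item Suppose that $X_1^\sigma$ is smooth. Over any extension of $\bC$, its zero-cycles of degree $0$ are killed by $2$. The morphism $\varphi$ has a retraction over $\bZ$ if and only if $X_1^\sigma$ is universally $\CH_0$-trivial.
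\item Such a retraction exists if the period of $X_6^\sigma$ lies on some $\cD_d$ with $4\nmid d$.
\item No integral correspondence defined over the function field of $\bw3V_{10}^\vee$ induces the inverse of the first isometry in \eqref{eq:BS}.
\end{enumerate}
\end{theorem}

Two questions remain open here: whether a very general complex Peskine sixfold is universally $\CH_0$-trivial, and the integral Hodge conjecture for $X_6^\sigma$ with real multiplication.
\medskip

\noindent{\bf Earlier work.} Bernardara, Fatighenti and Manivel \cite{BFM} related $X_1^\sigma$, $X_2^\sigma$ and $X_3^\sigma$ in Hodge theory and in the Grothendieck ring, and we use their correspondences. The K3 structures of $X_4^\sigma$ appear in \cite{FM}. With rational coefficients, the Chow groups of $X_3^\sigma$ were studied by Voisin \cite{Voi15} and Laterveer \cite{Lat19}, and the motives of $X_2^\sigma$ and $X_3^\sigma$ were compared in \cite{Lat20}. Recently Akazawa proved the Franchetta property for $X_6^\sigma$ \cite{Ak1}, and a Mukai lattice version of the first isometry in \eqref{eq:BS} \cite{Ak2}.

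Several of our ideas come from the case of cubics. The stratification of Section \ref{sec:universal} follows \cite{Voi15,FLV}, and the use of the Hilbert square follows \cite{GS,Voi17}. Proposition \ref{prop:gen} and Theorem \ref{thm:C}(1) are analogues of results of Shen \cite{Sh19}, and Theorem \ref{thm:C}(2) is an analogue of a result of Voisin \cite{Voi17}. Shen \cite{Sh16} also proved the integral Hodge conjecture in degree $4$ for the variety of lines of a very general cubic fourfold.
\medskip

Section \ref{sec:general} describes the cycles defined over the generic trivector. Sections \ref{sec:fano} and \ref{sec:HK} prove Theorem \ref{thm:A}. Sections \ref{sec:cycles} and \ref{sec:two} prove Theorems \ref{thm:B} and \ref{thm:C}.
\medskip

\noindent{\bf Notation.} \emph{Grassmannians.} We drop the superscript $\sigma$ and put
\[
G=\Gr(3,V_{10}),\qquad X=X_3,\qquad F=X_6,\qquad\Lambda=H^2(F,\bZ).
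\]
The tautological subbundles are $\cU_k$. On $F$, the quotient bundle is $\cQ$, and $H=c_1(\cQ)$. A \emph{Schubert class} on $X$ or $F$ is any cycle class restricted from the Grassmannian.

\emph{Motives.} Coefficients are integers unless stated otherwise. We have $\CH^i(M)=\Hom(\bL^i,M)$ and $\Hom(\bL^i\h(Y),\h(Y'))=\CH^{\dim Y+i}(Y\times Y')$. The transpose of $f$ is $\tr f$. A \emph{Tate motive} is a finite sum of motives $\bL^i$, $i\in\bZ$. Summands of Tate motives are Tate, and morphisms between Tate motives are determined by their action on cohomology. We write $f\equiv g$ if $f-g$ factors through a Tate motive.

\section{General results on cycles and cohomology}\label{sec:general}

\subsection{Cohomology of \texorpdfstring{$X$ and $F$}{X and F}}
Let $I=\Gr_F(3,\cU_6)$, with projections $p\colon I\to X$ and $q\colon I\to F$, and let $\phi=q_*p^*\colon\h(X)\to\bL^9\h(F)$. We use the following results from \cite[Sections 3 and 4]{BS}.

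\begin{theorem}[Benedetti--Song]\label{thm:BS}
The varieties $F$ and $X_2$ are smooth. The cohomology of $X$ is torsion-free and even, and $X$ satisfies the integral Hodge conjecture. The Schubert classes form a saturated sublattice $S\subset H^{20}(X)$ of rank $10$ and discriminant $11$. The map $\phi$ restricts to a Hodge isometry from $T=S^\perp$ onto $(\Lambda_\prim,-\q)$. The group $H^{22}(X)$ is generated by the Schubert classes and the image of a point under $\tr\phi$.
\end{theorem}

By the Lefschetz hyperplane theorem, $T$ is killed by every Schubert class of positive codimension. On $F$, we have $\q(H,H)=22$, $\q(H,\Lambda)=2\bZ$ and $\int x^4=3\q(x,x)^2$. If $\q^\vee\in\Sym^2\Lambda_\bQ=H^4(F,\bQ)$ is the inverse of $\q$, then (see \cite{DV})
\[
c_2(F)=\tfrac65\q^\vee=8c_2(\cQ)-3H^2,\qquad\int c_2(F)\,xy=30\,\q(x,y),\qquad\int c_2(F)^2=828 .
\]
In particular $\int c_2(\cQ)^2=279$.

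Shen \cite[Section 2]{Sh16} gives a basis of $H^4(F,\bZ)$ in terms of a class $\delta$ of square $-2$ and divisibility $2$. Since $H-\delta\in2\Lambda$, his result reads as follows. The group $H^4(F,\bZ)$ is torsion-free and contains $\Sym^2\Lambda$ with index $5\cdot2^{23}$. It is generated by $\Sym^2\Lambda$ and the classes
\begin{equation}\label{eq:H4}
u(a)=\tfrac12(a^2+aH)\quad(a\in\Lambda),\qquad v=\tfrac18H^2+\tfrac1{20}\q^\vee=\tfrac13c_2(\cQ),
\end{equation}
and $10v\in\Sym^2\Lambda$.

For $z\in H^4(F,\bQ)$, define $m(z)$ by $\int z\,\omega\bar\omega=m(z)\q(\omega,\bar\omega)$, where $\omega$ is the symplectic form. Thus $m(ab)=\q(a,b)$ for divisors $a,b$, while $m(c_2(\cQ))=12$ and $m(v)=4$. By the Gysin formula, $\phi$ sends $\sigma_{433}$ to $H$ and the other nine elements of the Schubert basis of $S$ to zero. Pairing with $T$ and with $S$ therefore gives
\begin{equation}\label{eq:m}
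\tr\phi\big(z\cdot\phi(\alpha)\big)=-m(z)\,\alpha\qquad\text{for }\alpha\in T,\ z\in\bQ H^2+\bQ c_2(\cQ).
\end{equation}

We also use two general theorems. Integral Hodge classes in $H^6(F)$ are algebraic \cite{MO}. On a Fano manifold with $H^3=0$, the groups $\CH^i$ for $i\le2$ inject into cohomology \cite[Theorem 1]{BlS}. The latter applies to $X_1$ and $X_2$ \cite{BFM}.

\subsection{Universal cycles}\label{sec:universal}
Let $K$ be the function field of $\bw3V_{10}^\vee$. The generic trivector defines smooth varieties $X_{k,K}$. Cycles on their products specialize to every $\sigma$ at which the factors are smooth, compatibly with composition of correspondences \cite[\S20.3]{Ful}. The same holds for the Hilbert square $X^{[2]}$. We call cycles over $K$, and their specializations, \emph{universal}.

Suppose that $Y$ is cut out in a fixed variety $\Pi$ by conditions that are linear in $\sigma$. Let $\Sigma\subset\Pi$ be a locally closed subset, each point of which imposes exactly $r$ conditions. Then $Y_K\cap\Sigma_K$ is the generic fiber of the map to $\bw3V_{10}^\vee$ from a vector bundle over $\Sigma$. So it has dimension at most $\dim\Sigma-r$, and its Chow groups are generated by pull-backs of cycles on $\Sigma$. By localization, we get generators of $\CH_*(Y_K)$ by stratifying $\Pi$ and extending these pull-backs, in any way, over the closure of each stratum. For example, universal cycles on $X$ are Schubert classes.

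\begin{lemma}\label{lem:powers}
Let $2\le n\le4$. Up to permutation of the factors, the universal cycles of dimension at least $10n$ on $X^n$ are generated by:
\begin{itemize}
\item products $z\times c$, with $z$ universal on $X^{n-1}$ and $c$ a Schubert class;
\item the diagonal $\Delta$ if $n=2$, and $\Delta\times\Delta$ if $n=4$.
\end{itemize}
\end{lemma}

\begin{proof}
Stratify $G^n$ according to which subsets of the Pl\"ucker vectors $x_1,\dots,x_n$ are independent. If some $x_i$ is outside the span of the others, the stratum is a dense open subset of a product $\Sigma'\times G$. As $G$ is cellular, it contributes cycles $z\times c$.

Suppose now that each $x_i$ is in the span of the others. If all points coincide, the locus in $X_K^n$ has dimension $20$, and it matters only for $n=2$. Two pairs of equal points give $\Delta\times\Delta$. If the points span a line and at least three are distinct, the line lies in $G$, since $G$ is cut out by quadrics. Such lines are parametrized by $\Flag(2,4,V_{10})$, of dimension $28$. The locus in $X_K^n$ then has dimension at most $28+n-2<10n$.

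In the remaining case, $n=4$ and any three of the vectors are independent. After scaling, $x_1+x_2=x_3+x_4=\eta$, and $\eta$ has rank $6$, $5$ or $3$. Rank $6$ is impossible, because such a trivector is a sum of two decomposable ones in only one way. In rank $5$, the point $[\eta]$ depends on $\dim\Flag(1,5,V_{10})+5=34$ parameters, and each decomposition on $\dim\Gr(2,4)=4$. In rank $3$, it depends on $21$ parameters. Each decomposition, being a line through $[\eta]$ with two points on it, then depends on $8+2$. So the stratum has dimension at most $42$, and the locus in $X_K^4$ has dimension at most $39$.
\end{proof}

Put $w=H^2-2c_2(\cQ)$, so that $m(w)=-2$. The lemma and \eqref{eq:m} give
\begin{equation}\label{eq:two}
\tr\phi\circ w\circ\phi=2\Delta+(\text{a sum of products of Schubert classes})\quad\text{in }\CH^{20}(X^2).
\end{equation}

Let $\cC$ be the category of Chow motives over $K$ that are summands of finite sums of twists of $\h(X_K)$ and $\one$. For universal morphisms, write $f\sim g$ if $f-g$ factors over $K$ through an object of $\cC$.

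Let $\beta\colon\tilde X\to X^2$ be the blow-up of the diagonal, $\rho\colon\tilde X\to X^{[2]}$ the double cover, and $E\simeq\bP(T_X)\subset X^{[2]}$ its branch divisor. Put $s=\rho_*\beta^*$. Then $\tr s\circ s$ is the sum of the identity and the exchange of factors.

\begin{lemma}\label{lem:hilb}
Every universal endomorphism $f$ of $\h(X^{[2]})$ satisfies $f\sim n$ for some integer $n$.
\end{lemma}

\begin{proof}
Cycles supported over $E$ in either factor factor through a twist of $\h(E)\in\cC$. So we may remove $E$, and stratify the pairs $(\{x_1,x_2\},\{x_3,x_4\})$ as before. The open stratum gives morphisms factoring through twists of $\h(G^{[2]})$. This motive is Tate by the Bia\l ynicki-Birula decomposition, as a maximal torus has finitely many fixed points on $G^{[2]}$. The strata where each point is in the span of the others contribute only the diagonal, by the dimension counts above.

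On any other stratum there is a unique linear relation, and it involves two or three of the points. It involves exactly one point of one of the pairs, say $x_2$ but not $x_1$. This pair is then canonically ordered, and the stratum is open in $G\times\Sigma'$ for some $\Sigma'\subset G\times G^{[2]}$. Its cycles extend to sums of cycles $(s\otimes\mathrm{id})(c\times z)$, with $c$ a Schubert class and $z$ universal on $X\times X^{[2]}$. These factor through twists of $\h(X)$.
\end{proof}

\section{Integral motives of \texorpdfstring{$X_1,\dots,X_5$}{X1,...,X5}}\label{sec:fano}

\subsection{Construction of the motive \texorpdfstring{$\kk$}{k}}
The lattice $T$ has discriminant $11$, so its orthogonal projector is not integral. We keep one more class.

\begin{lemma}\label{lem:k}
There is a decomposition $\h(X)=\bL^9\kk\oplus Q_3$ such that $\phi$ maps $H^*(\bL^9\kk)$ isomorphically onto $\Lambda$ and vanishes on $H^{20}(Q_3)$.
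\end{lemma}

\begin{proof}
The group $\phi(T\oplus S)=\Lambda_\prim\oplus\bZ H$ has index $11$ in $\Lambda$. A class of $H^{20}(X)$ outside $T\oplus S$ has a non-integral component in $T_\bQ$, so its image lies outside this group. Hence $\phi\colon H^{20}(X)\to\Lambda$ is onto. Its kernel is $S_0=\ker\epsilon$, where $\epsilon\colon S\to\bZ$ is the coefficient of $\sigma_{433}$.

The extension of $\epsilon$ by zero on $T$ is $\frac1{22}\q(H,\phi(-))$. It is not integral on $H^{20}(X)$, because $\q(H,\Lambda)=2\bZ$. So $\epsilon$ generates $S^\vee/S\simeq\bZ/11$, and $S\to S^\vee/\bZ\epsilon=S_0^\vee$ is onto. Thus a basis of $S_0$ has a dual family of Schubert classes. For $i\ne10$, a basis of $H^{2i}(X)$ and its dual basis are algebraic by Theorem \ref{thm:BS}. These families split off a Tate motive $Q_3$, and we let $\bL^9\kk$ be its complement.
\end{proof}

We identify $H^2(\kk)$ with $\Lambda$. Let $\pi\colon\h(X)\to\bL^9\kk$ be the projection, and let $\varphi\colon\kk\to\h(F)$ be the restriction of $\phi$. On $H^{20}(X)$, the maps $\pi$ and $\phi$ agree.

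\subsection{Geometric relations}

\begin{proposition}\label{prop:C}
For $k\le5$, the motive $\h(X_{k,K})$ belongs to $\cC$.
\end{proposition}

\begin{proof}
We work over $K$, in Voevodsky's category $\mathrm{DM}_{\mathrm{gm}}(K,\bZ)$ \cite{Voe}. The change of variance is harmless, because $\cC$ is stable under duality. Let $\cT$ be the thick subcategory generated by $\cC$. By \cite[Theorem 4.3.2, Proposition 5.2.2 and \S6.5]{Bon}, $\cC$ is the heart of a weight structure on $\cT$ compatible with the Chow weight structure. Membership in the heart is characterized by orthogonality to objects of positive and of negative weights. Hence a Chow motive that lies in $\cT$ lies in $\cC$.

Call a variety \emph{good} if its motive with compact support lies in $\cT$. If two of a variety, a closed subset and its complement are good, so is the third. The total space of an affine bundle, or of a flag bundle of a vector bundle, is good if and only if the base is. Put $G_k=\Gr(k,V_{10})$ and $G_k^\circ=G_k\smallsetminus X_k$, so that $G_3^\circ$ is good. Along the way we record relations in the Grothendieck ring of varieties.

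The flags $V_2\subset V_3$ with $\sigma|_{V_3}\ne0$ form a $\bP^2$-bundle over $G_3^\circ$ and an affine bundle of rank $7$ over $G_2^\circ$. The flags $V_3\subset V_4$ with $\sigma|_{V_3}\ne0$ form a $\bP^6$-bundle over $G_3^\circ$ and an affine bundle of rank $3$ over $G_4^\circ$. So $X_2$ and $X_4$ are good, and
\begin{equation}\label{eq:24}
\bL^7[G_2^\circ]=[3][G_3^\circ],\qquad\bL^3[G_4^\circ]=[7][G_3^\circ].
\end{equation}

The fiber of $\bP_{X_2}(\cU_2)\to\bP^9$ over $[V_1]$ is $\bP(\ker\sigma(V_1,-,-)/V_1)$. This map is thus an isomorphism away from $X_1$, and a $\bP^2$-bundle over $X_1$. By localization, its cone is the cone of this $\bP^2$-bundle, which has a shifted twist of the motive of $X_1$ as a summand. So $X_1$ is good, and
\begin{equation}\label{eq:1}
[2][X_2]=[10]+\bL[2][X_1].
\end{equation}

For $X_5$, let $Y\subset\Flag(1,5,V_{10})$ be defined by $\sigma(V_1,V_5,V_5)=0$. Its fiber over $[V_1]$ consists of the isotropic $4$-spaces of an alternating form on $V_{10}/V_1$. The kernel of this form has dimension $c=1$ away from $X_1$, and $c=3$ on $X_1$. Stratify $Y$ by $c$ and by the dimension $j$ of the intersection of the $4$-space with the kernel. Over $\bP^9\smallsetminus X_1$ or $X_1$, each stratum is an affine bundle of rank $(4-j)(c-j)$ over the fiber product of a Grassmann bundle and a symplectic Grassmann bundle. Bundles of complete isotropic flags are towers of projective bundles, so $Y$ is good. Moreover
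\begin{equation}\label{eq:Y}
[Y]=n_1[10]+(n_3-n_1)[X_1],\qquad n_c=\sum_{j=0}^c\bL^{(4-j)(c-j)}[\Gr(j,c)]\prod_{i=1}^{4-j}\frac{[11-c-2i]}{[i]},
\end{equation}
where $[0]=0$. Expanding gives $n_3-n_1=\bL^4[2](1+\bL^2+\bL^4)^2$.

Let $W$ be the variety of $\eta\in\bw3V_{10}$ of rank $5$ with $\sigma(\eta)=1$. Such an $\eta$ lies in $V_1\wedge\bw2V_5$ for a unique flag $V_1\subset V_5$. The two varieties
\[
\{(V_1\subset V_5,\eta)\mid\eta\in V_1\wedge\bw2V_5,\ \sigma(\eta)=1\},\qquad\{(V_5,\eta)\mid\eta\in\bw3V_5,\ \sigma(\eta)=1\}
\]
are affine bundles of ranks $5$ and $9$ over $\Flag(1,5,V_{10})\smallsetminus Y$ and $G_5^\circ$ respectively. In each, the locus where $\eta$ has rank $5$ is $W$. Its complement, where $\eta$ is decomposable, is a bundle over $G_3^\circ$, with fiber $\bP^2\times\Gr(2,7)$ in the first case and $\Gr(2,7)$ in the second. The first variety shows that $W$ is good, and the second then shows that $X_5$ is good. Eliminating $[W]$ gives
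\begin{equation}\label{eq:5}
\bL^8[X_5]=\bL^4[Y]-[2][\Gr(2,7)][X_3]+[4]^2[G_5].\qedhere
\end{equation}
\end{proof}

\subsection{Cancellation}
The next lemma lets us pass from these relations to isomorphisms without denominators.

\begin{lemma}\label{lem:cancel}\leavevmode
\begin{enumerate}
\item Let $\cB$ be a class of motives closed under sums and summands. If $M$ and $N$ are isomorphic modulo morphisms factoring through $\cB$, then $M\oplus B\simeq N\oplus B'$ with $B,B'\in\cB$.
\item For $M\in\cC$, there are Tate motives $P,\Theta,\Theta'$ with $M\oplus\Theta\simeq(P\otimes\h(X_K))\oplus\Theta'$.
\item Suppose that $M\oplus\bL^i\simeq N\oplus(\bL^i)^{\oplus r}$, and that $r\ge2$ or $H^{2i}(N)=0$. Then $M\simeq N\oplus(\bL^i)^{\oplus(r-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\colon M\to N$ and $g$ be inverse modulo $\cB$, and write $1-gf=ba$ with $a\colon M\to B'$. Then $(f,a)\colon M\to N\oplus B'$ is a split injection. Its complement is zero in the quotient category, so it belongs to $\cB$.

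(2) Work modulo $\equiv$. By Lemma \ref{lem:powers}, the group $\Hom(\bL^i\h(X_K),\h(X_K))$ becomes zero for $i<0$. For $i=0$ it becomes $\bZ$, detected on $H^{11,9}(X)$. So the endomorphisms of a sum of twists of $\h(X_K)$ are block triangular, with integer matrices on the diagonal. An idempotent differs from its diagonal part by an element of a nilpotent ideal, so the two are conjugate. The image of an idempotent integer matrix is free. Thus $M$ becomes isomorphic to some $P\otimes\h(X_K)$, and we apply (1).

(3) Let $(x,a_1,\dots,a_r)$ be the split injection of $\bL^i$ into the right-hand side. After a change of basis, $a_2=\dots=a_r=0$. A retraction gives $x'x+a_1'a_1=1$. If $H^{2i}(N)=0$, then $x'x=0$ and $a_1=\pm1$. If $r\ge2$, the elementary automorphism defined by $(x',a_1')$ turns $a_2$ into $1$. In both cases one component is invertible, and the cokernel is the sum of the other summands.
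\end{proof}

\begin{theorem}\label{thm:fano}
If $k\le5$ and $X_k$ is smooth, then $\h(X_k)\simeq(P_k\otimes\kk)\oplus Q_k$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cancel}(2) to $\h(X_{k,K})$, specialize, and use Lemma \ref{lem:k}. We get
\[
\h(X_k)\oplus\Theta\simeq(P_k\otimes\kk)\oplus\Theta'
\]
for some Tate motives $P_k,\Theta,\Theta'$. Put $Q_k=[\Theta']-[\Theta]\in\bZ[\bL^{\pm1}]$. The Hodge polynomials of $\kk$ and $\one$ are independent over $\bZ[\bL^{\pm1}]$. So $P_k$ and $Q_k$ are found by substituting $[X_3]=\bL^9[\kk]+Q_3$ in \eqref{eq:24}--\eqref{eq:5}, where $Q_3$ is read off from the Betti numbers of $G$. The result is Table \ref{table}.

The coefficient of $\bL^i$ in $Q_k$ is positive for $0\le i\le\dim X_k$. For other $i$, the motive $P_k\otimes\kk$ has no cohomology in degree $2i$. Hence Lemma \ref{lem:cancel}(3) cancels the summands of $\Theta$ one at a time.
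\end{proof}

\begin{remark}
These isomorphisms are built from universal morphisms and the splitting of Lemma \ref{lem:k}. Their cohomology classes therefore stay Hodge classes when $\sigma$ is deformed. For very general $\sigma$, the only Hodge automorphisms of $\Lambda_\prim$ are $\pm1$. So for $k=1$ we recover, up to sign, the second isometry of \eqref{eq:BS}.
\end{remark}

\section{The motive of \texorpdfstring{$X_6$}{X6}}\label{sec:HK}

\subsection{Comparison with the Hilbert square}

\begin{lemma}\label{lem:FF}
Every universal endomorphism $f$ of $\h(F)$ satisfies $f\sim n$ for some integer $n$.
\end{lemma}

\begin{proof}
Stratify $\Gr(6,V_{10})^2$ by $j=\dim(V_6\cap V_6')$. The stratum $\Sigma_j$ imposes $40-\binom j3$ conditions. The stratum $\Sigma_2$ contributes products of Schubert classes, and $\Sigma_6$ contributes multiples of the diagonal.

For $j=3,4,5$, the stratum is open in the fiber square of $\Flag(j,6,V_{10})$ over $\Gr(j,V_{10})$. Its Chow group is generated by products $cc'$ of classes from the two factors. Let $I_j=\Gr_F(j,\cU_6)$, with projections $p_j$ to $X_j$ and $q_j$ to $F$, and consider the correspondence
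\[
x\longmapsto q_{j*}\big(c'\cdot p_j^*p_{j*}(c\cdot q_j^*x)\big).
\]
It is represented by a cycle on $I_j\times_{X_j}I_j$. Over $\Sigma_j$, this fiber product is reduced of the expected dimension $\dim\Sigma_j-40+\binom j3$, or empty, so the cycle restricts to $cc'$. The correspondence factors through a twist of $\h(X_j)$, which lies in $\cC$ by Proposition \ref{prop:C}.
\end{proof}

The relative Hilbert square of $I\to F$ maps to $X^{[2]}$ and defines a universal morphism
\[
J\colon\h(X^{[2]})\to\bL^{18}\h(F).
\]
Its pull-back under the flat map $\rho$ is the blow-up $\tilde I$ of $I\times_FI$ along the diagonal. Hence $\mu=J\circ s$ is the map $x\otimes y\mapsto\phi(x)\phi(y)$.

\begin{theorem}\label{thm:hilb}
We have $\tr J\circ J\sim1$ and $J\circ\tr J\sim1$. Consequently $\h(X^{[2]})\oplus N\simeq\bL^{18}\h(F)\oplus N'$, where $N$ and $N'$ are sums of twists of $\kk$ and $\one$.
\end{theorem}

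\begin{proof}
By Lemmas \ref{lem:hilb} and \ref{lem:FF}, both composites are equivalent to integers. Objects of $\cC$ have Hodge level at most $2$. So the integers can be computed on the lines $H^{22,18}(X^{[2]})$ and $H^{4,0}(F)$. For $0\ne\alpha\in H^{11,9}(X)$, Theorem \ref{thm:BS} and the Fujiki relation give
\[
\int_F\phi(\alpha)^2\phi(\bar\alpha)^2=2(\alpha\cdot\bar\alpha)^2=\int_{X^{[2]}}s(\alpha\otimes\alpha)\,s(\bar\alpha\otimes\bar\alpha).
\]
Hence both integers equal $1$. The last claim follows from Lemma \ref{lem:cancel}(1) and (2).
\end{proof}

\subsection{A nilpotence result}
The projector defining $\kk$ need not be universal, so we must allow a few more correspondences.

\begin{lemma}\label{lem:contract}
Let $2\le n\le4$, let $z$ be a universal cycle on $X^n$, and let $a_3,\dots,a_n$ be any homogeneous cycles on $X$. Put $\Gamma=\pr_{12*}(z\cdot\prod_i\pr_i^*a_i)$. If $\dim\Gamma>20$, then $\Gamma\equiv0$. If $\dim\Gamma=20$, then $\Gamma\equiv r\Delta$ for an integer $r$.
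\end{lemma}

\begin{proof}
By Theorem \ref{thm:fano}, $\CH^c(X)_\hm$ is a summand of $\CH^{c-7}(X_2)_\hm$, which vanishes for $c\le9$. So every cycle of codimension at most $9$ on $X$ is a Schubert class.

We argue by induction on $n$, the case $n=2$ being Lemma \ref{lem:powers}. If some $a_i$ has codimension at most $9$, contracting $z$ with it gives a universal cycle on $X^{n-1}$. Otherwise $\dim z\ge10n$, and Lemma \ref{lem:powers} applies. A generator $z'\times c$ reduces to the case $n-1$ if $c$ lies on a contracted factor, and gives a product of cycles if not. A double diagonal gives a multiple of $\Delta$ or a product of cycles.
\end{proof}

In the rest of this section the coefficients are $R=\bZ[\frac12]$. Consider finite sums of twists of $\one$, $\h(X)$, $\h(X^2)$ and $\h(F)$. Let $\cA$ be the idempotent completion of the $R$-linear category on these objects generated by:
\begin{itemize}
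\item the universal morphisms;
\item all morphisms whose source or target is Tate;
\item the maps $x\mapsto a\times x$ from twists of $\h(X)$ to twists of $\h(X^2)$, for $a\in\CH^*(X)$, and their transposes.
\end{itemize}
It is stable under transposition. It contains $t\otimes t'$ whenever $t$ and $t'$ are endomorphisms of $\h(X)$ congruent to scalars modulo $\equiv$. In particular, it contains the motive
\[
M=\one\oplus\kk\oplus\Sym^2\kk\oplus\bL^2\kk\oplus\bL^4 .
\]

\begin{lemma}\label{lem:nil}
A homologically trivial endomorphism of $M$ or of $\h(F)$ in $\cA$ is nilpotent.
\end{lemma}

\begin{proof}
First consider a composite of generators $\bL^i\h(X)\to\h(X)$ that does not pass through a Tate motive. Cut it each time it passes through a twist of $\h(X)$. Each piece has the form considered in Lemma \ref{lem:contract}. It follows that, modulo $\equiv$, a morphism $\bL^i\h(X)\to\h(X)$ of $\cA$ is zero for $i<0$ and a scalar for $i=0$.

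Let $x$ be as in the statement. By Lemmas \ref{lem:powers} and \ref{lem:FF}, it is the sum of a scalar and of a composite $ba$ in $\cA$ through a sum $N$ of twists of $\one$ and $\h(X)$. The action on $H^{4,0}$ shows that the scalar is zero. Then $y=(ab)^2=axb$ is a homologically trivial endomorphism of $N$. Modulo $\equiv$ it is block triangular, and its diagonal blocks vanish, as one sees on $H^{11,9}(X)$. So a power $y^r=b'a'$ factors through a Tate motive. Now $(a'b')^2=a'y^rb'$ is a homologically trivial endomorphism of a Tate motive, hence zero. Thus $y$ and $x$ are nilpotent.
\end{proof}

\begin{theorem}\label{thm:sym}
Over $\bZ[\frac12]$, the morphism $\varphi$ extends to an isomorphism $M\simeq\h(F)$.
\end{theorem}

\begin{proof}
We construct morphisms $f\colon M\to\h(F)$ and $g\colon\h(F)\to M$ in $\cA$ that are bijective on cohomology with coefficients in $R$.

On $\one$, $\kk$ and $\bL^4$, let $f$ be the unit, $\varphi$, and the class of a point. The functional $\ell=\frac12\q(H,-)$ on $\Lambda$ is the class of a $1$-cycle, and the Fujiki relation gives
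\[
\q(x,y)=-\tfrac12\int w\,xy+\ell(x)\ell(y).
\]
On $\bL^2\kk$, let $f$ be $(-\frac12w+\ell\times\ell)\circ\varphi$. It induces $\q\colon\Lambda_R\to\Lambda_R^\vee=H^6(F,R)$, which is bijective.

The same formula lifts $\q$ to a morphism $\Sym^2\kk\to\bL^2$. On $\Sym^2\kk$, let $f$ be $\mu-\frac12c_2(F)\,\q$. Rationally, it induces the endomorphism $t\mapsto t-\frac35\q(t)\q^\vee$ of $\Sym^2\Lambda_\bQ$. Its determinant is $1-\frac35\cdot23=-\frac{64}5$. As $\Sym^2\Lambda_R$ has index $5$ in $H^4(F,R)$, the map $\Sym^2\Lambda_R\to H^4(F,R)$ is bijective.

By Theorem \ref{thm:BS}, the class of $\pi\circ\tr\pi\colon\bL^2\kk^\vee\to\kk$ in $\Lambda\otimes\Lambda$ is $-\q^\vee+c\,H\otimes H$. Here $c\in R$, because $H$ is primitive. So $\theta_0=\pi\circ\tr\pi-c\,H\times H$ is bijective on cohomology. Together with $\Sym^2\theta_0$, it defines a morphism $\theta\colon\bL^4M^\vee\to M$ in $\cA$ that is bijective on cohomology. Put $g=\theta\circ\tr f$.

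The characteristic polynomial $\chi$ of $fg$ on cohomology satisfies $\chi(0)\in R^\times$. By Lemma \ref{lem:nil}, $\chi(fg)$ is nilpotent, so $fg$ is invertible. The same holds for $gf$, so $f$ is an isomorphism.
\end{proof}

\section{Chow groups and the integral Hodge conjecture}\label{sec:cycles}

We return to integer coefficients. For a subvariety $Z\subset X$ of positive dimension, let $Z^{[2]}\subset X^{[2]}$ be the closure of the set of pairs of distinct points of $Z$. Then $\rho^*Z^{[2]}$ is the strict transform $\tilde Z$ of $Z\times Z$.

\subsection{Chow groups}

\begin{proposition}\label{prop:gen}
For every field $\kappa\supset\bC$, the group $\CH_9(X_\kappa)$ is generated by $\tr\phi(\CH_0(F_\kappa))$ and the Schubert classes.
\end{proposition}

\begin{proof}
Let $C$ be the quotient of $\CH_9(X_\kappa)$ by these classes. By \eqref{eq:two}, $2C=0$. We show that $51C=0$.

The correspondence $\Gamma=\tr\phi\circ J$ is a universal cycle of dimension $31$ on $X^{[2]}\times X$. Stratify the pairs $(\xi,x)\in G^{[2]}\times G$. The open stratum, where $x$ is not on the line spanned by $\xi$, contributes products with a Schubert class on $X$. The stratum where $x$ is on this line but not in $\xi$ gives a locus of dimension at most $29$. The closed stratum $x\in\xi$ is the blow-up of $G^2$ along the diagonal. Its Chow ring is generated by $\CH^*(G^2)$ and the exceptional class $e$, and $e\cdot\pr_1^*c=e\cdot\pr_2^*c$ for all $c$. Hence, modulo Schubert classes,
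\[
\Gamma(y)=\pr_{1*}(\tau\cdot\rho^*y),\qquad\tau=n\,e^9+\pr_2^*c+\sum_i\pr_1^*c_i\cdot\tau_i\in\CH^9(\tilde X).
\]
Here $n\in\bZ$, the classes $c$ and $c_i$ are Schubert classes of positive codimension, and each $\tau_i$ is a power of $e$ or a Schubert class from the second factor.

Let $Z\subset X_\kappa$ be a subvariety of dimension $9$. The class $\pr_{1*}(\tau_i\tilde Z)$ is supported on $Z$ and has dimension greater than $9$, so it vanishes. The generic fiber of $\tilde Z\to Z$ is the blow-up of $Z$ at a smooth rational point, so $\pr_{1*}(e^9\tilde Z)=Z$. Taking $y=Z^{[2]}$, we get
\[
(n+\deg(cZ))\,Z=0\quad\text{in }C.
\]
Next take $y=s(Z\times Z')$ for a $9$-cycle $Z'$. As $\beta_*e^j=0$ for $0<j<20$, we get $\deg(cZ')Z+\deg(cZ)Z'=0$ in $C$. By Theorem \ref{thm:BS} and Poincar\'e duality, we can choose $Z'$ that is zero in $C$ and has the same intersection numbers with Schubert classes as $Z$. So $\deg(cZ)Z=0$ in $C$, and therefore $nC=0$.

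We compute $n$ in cohomology. Take $\alpha\in T$ and $y=\rho_*(e^{11}\pr_1^*\alpha)$. Schubert classes of positive codimension kill $\alpha$, so the component of $\Gamma(y)$ in $T_\bQ$ is $2n\pr_{1*}(e^{20})\,\alpha=-2n\alpha$.

On the other hand, $e$ restricts to the exceptional divisor of $\tilde I$, whose center has codimension $9$. Thus $J(y)=q_*(\varsigma\cdot p^*\alpha)$, where $\varsigma$ is the part of codimension $2$ of $c(T_{I/F})^{-1}$. We have $T_{I/F}=\cU_3^\vee\otimes(\cU_6/\cU_3)$, and the Chern classes of $\cU_3$ kill $p^*\alpha$. So we may replace $c(T_{I/F})^{-1}$ by $c(\cU_6)^{-3}=c(\cQ)^3$. This gives $J(y)=3(H^2+c_2(\cQ))\,\phi(\alpha)$. By \eqref{eq:m}, $\Gamma(y)=-3(22+12)\alpha$, so $n=51$.
\end{proof}

\begin{theorem}\label{thm:chow}
The group $A=\CH_9(X)_\hm$ is uniquely divisible, and $\tr\phi\colon\CH_0(F)_\hm\to A$ is a split surjection. If $X_1$ and $X_k$ are smooth, with $k\le5$, then $\CH^i(X_k)_\hm\simeq A^{\oplus r}$, where $r$ is the coefficient of $\bL^{i-2}$ in $P_k$.
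\end{theorem}

\begin{proof}
Let $\gamma\in A$. By \eqref{eq:two}, $2\gamma=\tr\phi(w\,\phi(\gamma))$. By Proposition \ref{prop:gen}, $\gamma=\tr\phi(z)+c$ with $c$ a Schubert class. Put $z'=279z-\deg(z)c_2(\cQ)^2$, which has degree $0$. Then $279\gamma-\tr\phi(z')$ is a homologically trivial Schubert class. It vanishes, because $H^{22}(G)\to H^{22}(X)$ is injective by hard Lefschetz and the equality $b_{22}(G)=b_{24}(G)$. As $279$ is odd, $\CH_0(F)_\hm$ surjects onto $A$.

The group $\CH_0(F)_\hm$ is divisible, and torsion-free by Roitman's theorem \cite{Roi}. So $A$ is divisible, and the formula for $2\gamma$ shows that its torsion subgroup is killed by $2$. This subgroup is also divisible, hence zero. The map $\frac12w\,\phi$ is a section.

Finally, $\CH^2(\kk)=A$. The group $\CH^j(\kk)_\hm$ is a summand of both $\CH^{j+1}(X_1)_\hm$ and $\CH^{j+3}(X_1)_\hm$. Since $X_1$ is a Fano sixfold with $H^3=0$, it vanishes for $j\le1$ and for $j\ge3$. We conclude by Theorem \ref{thm:fano}.
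\end{proof}

The cohomology of $X_k$ is torsion-free by Theorem \ref{thm:fano}, so this proves Theorem \ref{thm:B}(1).

\subsection{The integral Hodge conjecture}

\begin{lemma}\label{lem:lattice}
The integral classes in $\bQ v+\Sym^2\Pic(F)_\bQ$ are generated by $v$, the products of divisors, and the $u(a)$ with $a\in\Pic F$. Those in $\bQ v+H\cdot\Pic(F)_\bQ$ form the group $\bZ v+H\cdot\Pic F$.
\end{lemma}

\begin{proof}
Choose a basis $e_0=H,e_1,\dots,e_{22}$ of $\Lambda$ that extends a basis of $\Pic F$. The latter has at most $21$ elements. Let $\Lambda_2$ be the lattice with basis $H^2$, the $e_ie_j$ for $i<j$, and the $u(e_i)$ for $i\ge1$. By \eqref{eq:H4}, $H^4(F,\bZ)=\Lambda_2+\bZ v$ and $10v\in\Lambda_2$.

Let $(\q^{ij})$ be the inverse of the Gram matrix. For $i\ge1$ and $j\in\{21,22\}$, the number $\q^{ij}$ is the coordinate of $10v$ on $e_ie_j$, or on $u(e_j)$ if $i=j$. These integers are coprime. Indeed, the last two columns of $(\q^{ij})$ are integral, because $\Lambda^\vee=\Lambda+\bZ\frac H2$. They are independent modulo every prime, so they cannot both reduce to multiples of $e_0$.

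Let $x$ be a class as in the statement. After subtracting a multiple of $v$, we have $x\in\Lambda_2$. Write $x=10rv+y$ with $y\in\Sym^2\Pic(F)_\bQ$. The coordinates above vanish on $y$, so $r\in\bZ$ and $y\in\Lambda_2$. Both claims follow by writing $y$ in the basis of $\Lambda_2$.
\end{proof}

Let $a\in\Pic F$. By Lemma \ref{lem:k} and Theorem \ref{thm:BS}, $a=\phi(\alpha)$ for some $10$-cycle $\alpha=\sum n_iZ_i$. Put
\[
\alpha^{[2]}=\sum_in_i^2Z_i^{[2]}+\sum_{i<j}n_in_j\,s(Z_i\times Z_j),\qquad w_a=J(\alpha^{[2]})\in\CH^2(F).
\]
Then $\tr s(\alpha^{[2]})=\alpha\times\alpha$, and $s(\alpha\times\alpha)-2\alpha^{[2]}$ is supported on $E$.

\begin{lemma}\label{lem:wa}
The class of $w_a$ lies in $u(a)+\bZ v+H\cdot\Pic F$.
\end{lemma}

\begin{proof}
The class $a^2-2w_a$ comes from $H^*(E)$, which has Hodge level at most $2$. For very general $\sigma$, the Hodge group of $\Lambda_\prim$ is the special orthogonal group \cite{Zar}. Then $H^4(F,\bQ)/(\bQ v+H\Lambda_\bQ)$ is a simple Hodge structure of level $4$. So $J$ maps $H^*(E)$ to zero in this quotient. By deformation, this holds for all $\sigma$. Thus $w_a-u(a)$ is an integral Hodge class in $\bQ v+H\Lambda_\bQ$, and Lemma \ref{lem:lattice} applies.
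\end{proof}

\begin{lemma}\label{lem:v}
The class $v$ is algebraic.
\end{lemma}

\begin{proof}
By specialization, we may assume that $\sigma$ is general. Let $Z$ be the variety of flags $V_1\subset V_6\subset V_7$ with $[V_6]\in F$ and $\sigma(V_1,V_6,V_7)=0$. It is the zero locus of a general section of a globally generated bundle, and is smooth of dimension $7$. Since $V_7$ is isotropic for $\sigma(V_1,-,-)$, this form has rank at most $6$. So $Z$ is a correspondence between $X_1$ and $F$.

Let $h=c_1(\cU_1^\vee)$. By Porteous's formula, the push-forward of $[Z]$ to $\bP_F(\cU_6)$ is
\[
c_2\big((\cU_6/\cU_1)^\vee\otimes\cU_1^\vee-\cQ\big)=7h^2-hH+H^2-2c_2(\cQ).
\]
The class $h^{5+i}$ pushes forward to $c_i(\cQ)$ on $F$. So $Z$ sends $h^5\in H^{10}(X_1)$ to $5c_2(\cQ)=15v$. By Theorem \ref{thm:fano}, $H^2(X_1)$ and $H^{10}(X_1)$ are infinite cyclic and algebraic. As $\deg X_1=15$ (see \cite{BS}), the class $h$ is primitive, and $h^5$ is $15$ times a generator. The correspondence $Z$ sends this generator to $v$.
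\end{proof}

\begin{theorem}\label{thm:IHC}
The integral Hodge conjecture holds for every smooth $X_k$ with $k\le5$. On every $F$, the integral classes in $\bQ c_2(F)+\Sym^2\Pic(F)_\bQ$ are algebraic. If $F$ has no real multiplication, it satisfies the integral Hodge conjecture in all degrees.
\end{theorem}

\begin{proof}
The first claim follows from Theorems \ref{thm:BS} and \ref{thm:fano}, and the second from the three lemmas above. The Hodge classes in the symmetric square of the transcendental part are its self-adjoint Hodge endomorphisms. So without real multiplication, the second claim covers all Hodge classes of degree $4$. Degree $2$ is the Lefschetz $(1,1)$ theorem, and degree $6$ is \cite{MO}.
\end{proof}

\begin{remark}
The self-adjoint Hodge endomorphisms form a totally real field \cite{Zar}. If this field is not $\bQ$, the period is an isotropic line in an eigenspace of dimension at most $11$. This gives the bound $9$ stated in the introduction.
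\end{remark}

\section{The prime \texorpdfstring{$2$}{2} and zero-cycles on the Peskine variety}\label{sec:two}

\begin{lemma}\label{lem:split}
The morphism $\varphi$ has a retraction if and only if there is a morphism $\psi\colon\bL^9\h(F)\to\h(X)$ with $\psi\circ\phi\equiv1$.
\end{lemma}

\begin{proof}
The condition is equivalent to the existence of $r\colon\h(F)\to\kk$ with $r\varphi=1+ba$, where $a\colon\kk\to\Theta$ and $\Theta$ is Tate. So it is necessary. Conversely, by \cite{MO} there is $a'\colon\h(F)\to\Theta$ such that $a-a'\varphi$ is homologically trivial. Then $(a-a'\varphi)b=0$, as it is an endomorphism of $\Theta$. Hence $(r-ba')\varphi=1+b(a-a'\varphi)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Let $\kappa\supset\bC$ be a field. Since $\bL^3\kk$ is a summand of the motive of a sixfold, $\CH^j(\kk_\kappa)=0$ for $j>3$. So Theorem \ref{thm:fano} identifies the group of zero-cycles of degree $0$ on $X_{1,\kappa}$ with $\CH^3(\kk_\kappa)$. Morphisms from $\kk$ to Tate motives kill this group, because $\kk$ has no cohomology in degree $6$. By \eqref{eq:two}, multiplication by $2$ on it factors through $\CH^5(F_\kappa)=0$. If $\psi\circ\phi\equiv1$, then $\tr\phi\circ\tr\psi\equiv1$. The identity then factors through $\CH^5(F_\kappa)$ as well, so $X_1$ is universally $\CH_0$-trivial.

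Conversely, suppose that $X_1$ is universally $\CH_0$-trivial. Then $\Delta_{X_1}$ is congruent to a cycle supported on $D\times X_1$ for a proper closed subset $D$. Resolve the images in $D$ of the components of this cycle, and multiply by projective spaces where needed. We obtain a smooth projective $Y$ of pure dimension $5$ such that, modulo $\equiv$, the identity of $\h(X_1)$ factors through $\h(Y)$. By transposition, it also factors through $\bL\h(Y)$.

The second factorization makes $\kk$ a summand of $\h(Y)\oplus\Theta$, with $\Theta$ Tate. Let $j\le1$, and let $\kappa$ be finitely generated over $\bC$. Then $\CH^j(\kk_\kappa)\to\CH^j(\kk_{\bar\kappa})$ is injective, because this is true for $Y$. The target is a summand of $\CH^{j+1}(X_{1,\bar\kappa})$. That group injects into cohomology, and hence equals $\CH^{j+1}(X_1)$. It follows that
\begin{equation}\label{eq:const}
\CH_d(X_\kappa)=\CH_d(X)\qquad\text{for }d\ge10 .
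\end{equation}

Apply the first factorization to the summand $\bL^3\kk$. It gives $1_{\h(X)}\equiv t\circ t'$, where $t\colon\bL^6\h(Y)\to\h(X)$ is a cycle of dimension $14$ on $Y\times X$. Over the generic points of $Y$, it is a $9$-cycle. By Proposition \ref{prop:gen}, $t\equiv\tr\phi\circ t_1+t_2$, where $t_1$ is a cycle on $Y\times F$ and $t_2$ is supported over a subset of dimension at most $4$. The components of $t_2$ have fibers of dimension at least $10$ over their images. So $t_2\equiv0$ by \eqref{eq:const} and noetherian induction. Hence $\tr\phi\circ t_1\circ t'\equiv1$. We conclude by transposing and applying Lemma \ref{lem:split}.

(2) By \cite[Lemma 2.1]{BS}, there is $a\in\Pic F$ such that $\langle H,a\rangle$ has discriminant $-2d$. Write $\q(a,a)=2n$ and $\q(H,a)=2b$. Then $d=2(b^2-11n)$, so $m(u(a))=n+b$ is odd. Since $m$ is even on $\bZ v+H\cdot\Pic F$, Lemma \ref{lem:wa} shows that $m(w_a)$ is odd.

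The correspondence $\tr\phi\circ w_a\circ\phi$ is the cycle $\tr\mu(w_a)=\tr s\,\tr J\,J(\alpha^{[2]})$ on $X^2$. By Theorem \ref{thm:hilb}, it is the sum of $\alpha\times\alpha$, a universal cycle, and images of cycles on $X$ under universal correspondences from $X$ to $X^2$. By Lemma \ref{lem:contract}, it is congruent to a multiple of $\Delta$. The action on $H^{11,9}(X)$ shows that the multiple is $-m(w_a)$, which is odd. Combining this with \eqref{eq:two}, we obtain $\psi$ as in Lemma \ref{lem:split}.

(3) Stratify $\Gr(6,V_{10})\times G$ according to whether $V_3\subset V_6$. This shows that a universal morphism $\psi\colon\bL^9\h(F)\to\h(X)$ is a sum of products of Schubert classes and of maps $x\mapsto c\cdot\tr\phi(c'x)$. Here $c$ and $c'$ are Schubert classes on $X$ and $F$ whose codimensions add up to $2$. Only the terms where $c$ has codimension $0$ can pair non-trivially with $T$. For these, $c'\in\bZ H^2+\bZ c_2(\cQ)$, so $m(c')\in22\bZ+12\bZ$. By \eqref{eq:m}, for $\alpha\in T$ the component of $\psi\phi(\alpha)$ in $T_\bQ$ is an even multiple of $\alpha$. So $\psi$ does not invert $\phi$ on $T$.
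\end{proof}

\end{document}
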